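\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\T}{\mathsf{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\N}{\mathbf{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The classification of higher Tate vector spaces and their operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

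\begin{abstract}
Beilinson's $n$-dimensional residue is built from $2n$ ideals in a ring of operators on $k((t_1))\cdots((t_n))$, the endomorphism ring of an $n$-Tate object. We determine all two-sided ideals of this ring, for every $n$ and every field $k$. They are finite in number. The prime spectrum is the face poset of an $n$-cube, and Beilinson's ideals are exactly the primes of height one. We deduce that countable $n$-Tate vector spaces are classified by simplicial complexes, whose homology is the Hochschild homology of their endomorphism rings. A transfinite version of the method classifies the complemented subspaces of K\"othe's spaces of countable degree.
\end{abstract}
\maketitle

In 1968 Tate \cite{Tate} obtained the residue on a curve from two ideals in a ring of operators on $k((t))$. Beilinson \cite{BeilRes} extended this to dimension $n$, using $2n$ ideals $I_1^{\pm},\ldots,I_n^{\pm}$ with $I_i^++I_i^-$ the whole ring, and a trace on their intersection $I_{tr}$. Braunling, Groechenig and Wolfson \cite{BGW} showed that this structure belongs to the Tate categories of Beilinson \cite{BeilGlue} and Kato \cite{Kato}. For a field $k$, put
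\[
\T_n:=n\text{-}\mathsf{Tate}_{\aleph_0}(\mathsf{Vect}_f),\qquad V_n:=k((t_1))\cdots((t_n))\in\T_n,\qquad E_n:=\End(V_n).
\]
They define the $I_i^\pm$ as categorical ideals, and they prove that $\T_n$ is the category of finitely generated projective $E_n$-modules \cite[Theorem 1]{BGW}.

This leaves the basic structural questions. What are these modules? Which other ideals are there, and do they carry other traces? Is the cubical structure a choice, or is it forced by the ring? For Hilbert space, the theory of operator ideals starts from Calkin's classification \cite{Calkin}. We prove its counterpart for $\T_n$ and use it to answer all three questions. The answer is phrased in the following terms.

\begin{definition}\label{def_pattern}
A \emph{letter} is a non-zero integer $c$, and $|c|$ is its \emph{level}. A \emph{word} is a finite sequence of letters of strictly decreasing levels. A \emph{pattern} is a finite sequence of intervals
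\[
\pi=([x_1,y_1],\ldots,[x_m,y_m]),\qquad x_r\le y_r,\quad m\ge0,
\]
such that $x=(x_r)$ and $y=(y_r)$ are words, and $x_r,y_r$ have the same sign for $r<m$. We write $\pi\le\rho$ if every interval of $\pi$ contains an interval of $\rho$. The finite poset of patterns with letters of level $\le n$ is denoted by $P_n$.
\end{definition}

The letter $-p$ stands for the formal countable sum in the $p$-th Tate direction, and $+p$ for the formal product. Thus a word $w$ defines an object $V_w$, and a pattern defines a morphism $\iota_\pi:V_x\to V_y$, given by the identity matrix.

\begin{theorem}\label{thm_ideals}
The map $I\mapsto\{\pi\mid\iota_\pi\in I\}$ is an isomorphism from the lattice of two-sided ideals of $E_n$ (equivalently, of categorical ideals of $\T_n$) to the lattice of down-sets of $P_n$. Moreover, $\iota_\pi$ lies in the ideal generated by a morphism $f$ if and only if $\iota_\pi=afb$ for some $a,b$.
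\end{theorem}

See \S\ref{sect_ideals}. In particular the lattice is finite, distributive and independent of $k$. The ring $E_1$ has $6$ ideals and $E_2$ has $110$.

\begin{theorem}\label{thm_cube}
Let $n\ge1$.
\begin{enumerate}
\item The prime ideals of $E_n$ are the $3^n$ sums $\sum_{i\in S}I_i^{s_i}$, with $S\subseteq\{1,\ldots,n\}$ and $s_i\in\{+,-\}$. They form the poset of non-empty faces of the $n$-cube under reverse inclusion. The primes of height one are the $I_i^\pm$.
\item The ring structure determines each $I_i^\pm$, including its index and sign.
\item Every $k$-algebra automorphism of $E_n$ is inner.
\end{enumerate}
\end{theorem}

See \S\ref{sect_cube} and \S\ref{sect_objects}. Yekutieli \cite{Yek} proved that his version of the ideals does not depend on a choice of liftings, and \cite{BGW,BGWadeles} compare the geometric, analytic and categorical definitions. By Theorem \ref{thm_cube}, no such data are needed to recover the ideals from the ring.

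The words with letters of level $\le n$ are the simplices of the boundary of the $n$-dimensional cross-polytope, the empty simplex included. For $0\ne X\in\T_n$ they contain the subcomplex
\[
\Delta(X):=\{w\mid V_w\text{ is a direct summand of }X\}.
\]

\begin{theorem}\label{thm_objects}
\begin{enumerate}
\item The map $X\mapsto\Delta(X)$ is a bijection from the isomorphism classes of objects of $\T_n$ not in $\mathsf{Vect}_f$ to the subcomplexes with at least one vertex. Such an $X$ is the direct sum of the $V_w$ for $w$ maximal in $\Delta(X)$. In particular, every countable $n$-Tate vector space is elementary.
\item For $X\neq0$ and every localizing invariant $\mathbb{E}$ of $k$-linear stable $\infty$-categories,
\[
\mathbb{E}(\End X)\simeq S\Delta(X)\otimes\mathbb{E}(k),
\]
where $S$ is the unreduced suspension. For example, $HH_m(\End X)\cong\widetilde H_{m-1}(\Delta(X);k)$.
\end{enumerate}
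\end{theorem}

See \S\ref{sect_objects}. The complex $\Delta(V_n)$ is an $(n-1)$-sphere. In this case (2) is the delooping theorem, due to Saito \cite{Saito} for $K$-theory (see also Hennion \cite{Hennion}), and the Beilinson--Tate functional $HH_n(E_n)\to k$ of \cite[\S 9]{BGW} is a multiple of the top cohomology class. For general $X$, the Hochschild functionals of Tate type form the reduced cohomology of $\Delta(X)$, and every finite simplicial complex occurs. Over other base categories the idempotent completion cannot be omitted \cite[Theorem 3]{BGW}. The role of negative $K$-groups in this question goes back to Drinfeld \cite{Drinfeld}.

A \emph{trace} on an ideal $I\subseteq E_n$ is a linear map $\tau:I\to k$ vanishing on $[I,E_n]$.

\begin{theorem}\label{thm_trace}
Let $n\ge1$.
\begin{enumerate}
\item A non-zero ideal of $E_n$ has a non-zero trace if and only if it lies in $I_{tr}$. Every trace is a multiple of Tate's.
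\item Over any idempotent complete exact category $\mathcal C$, a composition of $2n$ trace-class morphisms of $n$-Tate objects factors through an object of $\mathcal C$. For $\mathcal C=\mathsf{Vect}_f$, this fails for $2n-1$ morphisms.
\end{enumerate}
\end{theorem}

See \S\ref{sect_trace}. In \cite[\S 5]{BGW} the bound $2^n$ is proved and stated to be optimal; part (2) corrects the latter claim for $n\ge3$. In \S\ref{sect_adeles} we check that our results apply to Beilinson's original algebras.

Iterated sums and products are much older than Tate categories. K\"othe's \emph{spaces of countable degree} \cite{Koethe} are the locally convex spaces obtained from $\mathbf R$ or $\mathbf C$ by iterating countable direct sums and products, transfinitely often.

\begin{theorem}\label{thm_koethe}
Every infinite-dimensional complemented subspace of a space of countable degree is isomorphic to a space of countable degree.
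\end{theorem}

See \S\ref{sect_koethe}. As far as we recall, this question was raised by K\"othe himself. We have not been able to confirm a reference for it, and we know of no earlier answer.

Besides the foundations in \cite{BGW,BGWtate}, we borrow block diagonalization and the decomposition method of Pe\l czy\'nski \cite{Pel} from Banach space theory, and the Eilenberg swindle from $K$-theory. All our Tate objects are countable and, except in Theorem \ref{thm_trace}(2), defined over a field.

\section{Tate categories}\label{sect_tate}

We regard $\mathsf{Vect}_f=\T_0\subset\T_1\subset\cdots$ as full subcategories. For a countable family $X_i\in\T_{p-1}$, the finite partial sums define an Ind-object and a Pro-object of $\T_p$, denoted by
\[
Q_{-p}X_i=\Sigma_pX_i\qquad\text{and}\qquad Q_{p}X_i=\Pi_pX_i .
\]
We omit the index for a constant family. Both constructions are functorial in the family. We need three facts. The first two are immediate from the definition of morphisms of Ind-Pro objects. For the third see \cite[\S 4, \S 7]{BGW}.
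\begin{itemize}
\item[(T1)] In $\T_p$, the object $\Sigma_pX_i$ is a coproduct and $\Pi_pX_i$ is a product.
\item[(T2)] If $Z$ lies in $\T_{p-1}$ or has the form $\Pi_pZ_l$, every morphism $Z\to\Sigma_pY_j$ lands in finitely many summands. If $Z$ lies in $\T_{p-1}$ or has the form $\Sigma_pZ_l$, every morphism $\Pi_pX_i\to Z$ factors through finitely many factors.
\item[(T3)] The category $\T_n$ is split exact, and each object is a direct summand of $V_n$ if $n\geq1$.
\end{itemize}
These facts are invariant under reversing all arrows and replacing each letter $c$ by $-c$. This is what we mean by \emph{duality}. By (T3), ideals of $E_n$ correspond to categorical ideals of $\T_n$, compatibly with products.

A morphism $f:Q_cX\to Q_dY$ has \emph{rows} $f^i:X\to Q_dY$, \emph{columns} $f_j:Q_cX\to Y$ and \emph{entries} $f^i_j:X\to Y$. It has \emph{finite rows} if for each $i$ almost all $f^i_j$ vanish. We write $\pr_{\ge N}$ for the idempotent which keeps the components of index $\ge N$. Comparing levels in (T2) gives:
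\begin{itemize}
\item[(T4)] If $c>d$, then either $c>0$ and $f$ factors through finitely many factors of its source, or $d<0$ and $f$ lands in finitely many summands of its target.
\end{itemize}

For a word $w$ of length $m$ put $V_w:=Q_{w_1}\cdots Q_{w_m}k$. Its coordinates are indexed by $\N^m$. By (T1), (T2) and induction on the lengths, a morphism $V_v\to V_w$ is determined by its matrix of scalars. The object $V_n$ is the direct sum of the $V_w$ for the $2^n$ words of length $n$ and level $\le n$. If $v$ is a subword of $w$, then $V_v$ is a summand of $V_w$, obtained by freezing the remaining indices.

It is convenient to allow \emph{weak words}, which arise from words by repeating letters. Here $Q_cQ_cX$ means $Q_c$ of the constant family indexed by $\N\times\N$. It is the coproduct, resp.\ product, in $\T_{|c|}$ of countably many copies of $Q_cX$, and it is isomorphic to $Q_cX$. A prime on a word or a pattern denotes removal of its first term.

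\begin{lemma}\label{lem_identity}
If $x,y$ are weak words of equal length with $x_r\le y_r$ for all $r$, then the identity matrix defines a morphism $V_x\to V_y$.
\end{lemma}

\begin{proof}
As $x_1\le y_1$, we may assume by duality that $x_1=-p$ with $p\ge|y_1|$. Then $V_y\in\T_p$, and $V_x$ is a coproduct in $\T_p$ of copies of $V_{x'}$. By induction, map the $i$-th copy to the $i$-th copy of $V_{y'}$ in $V_y$.
\end{proof}

\section{Patterns and the classical example}

For a pattern $\pi$ with \emph{source} word $x$ and \emph{target} word $y$, we write
\[
\iota_\pi:U_\pi:=V_x\longrightarrow W_\pi:=V_y
\]
for the morphism of Lemma \ref{lem_identity}. For the empty pattern it is $\id_k$. We identify a word $w$ with the pattern of one-point intervals $[w_r,w_r]$, so that $\iota_w=\id_{V_w}$. An interval $[x,y]$ is \emph{mixed} if $x<0<y$. Only the last interval of a pattern can be mixed.

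Let $\I_\pi$ be the ideal generated by $\iota_\pi$, and put $\I_D:=\sum_{\pi\in D}\I_\pi$ for a set of patterns $D$. We say that a morphism $f$ \emph{contains} $\pi$ if $\iota_\pi=afb$ for some $a,b$.

\begin{example}
For $n=1$ there are four patterns. They give the identities of $k$, $k[t]$ and $k[[t]]$, and the inclusion $k[t]\to k[[t]]$. The last morphism is the one used in \cite[\S 3]{BGW} to show that trace-class operators can have infinite rank. Theorem \ref{thm_ideals} says that the ideals of $E_1$ are $0$, the operators of finite rank, $I^+\cap I^-$, $I^+$, $I^-$ and $E_1$.
\end{example}

\begin{lemma}\label{lem_order}
The relation $\le$ is a partial order. If $\pi\le\rho$, then $\iota_\rho$ contains $\pi$.
\end{lemma}

\begin{proof}
Suppose that the interval $\pi_r$ is not the last one of $\pi$. By duality let $\pi_r=[-p,-q]$. All later intervals lie in the open interval $(-p,q)$, and their right ends are larger than $-q$. So the intervals of a pattern are pairwise incomparable under inclusion. This gives antisymmetry, and transitivity is clear.

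Let $\pi\le\rho$, with sources and targets $x,y$ and $\tilde x,\tilde y$. Let $\varphi(r)$ be the least $s$ with $\rho_s\subseteq\pi_r$. We claim that $\varphi$ is weakly increasing. Suppose that $r<\bar r$ and $s=\varphi(r)>\bar s=\varphi(\bar r)$, and again let $\pi_r=[-p,-q]$. Then $|\tilde y_{\bar s}|>|\tilde y_s|\ge q$, while $\rho_{\bar s}\subseteq\pi_{\bar r}\subseteq(-p,q)$. Hence $\rho_{\bar s}\subseteq\pi_r$, against the minimality of $s$.

Thus $\tilde x\circ\varphi$ and $\tilde y\circ\varphi$ are weak words. By Lemma \ref{lem_identity}, $\iota_\pi$ is a composition of identity matrices
\[
V_x\to V_{\tilde x\circ\varphi}\to V_{\tilde y\circ\varphi}\to V_y .
\]
The middle arrow factors through $\iota_\rho$. Indeed, freeze the indices outside the image of $\varphi$, and identify $\N$ with $\N^{\varphi^{-1}(s)}$ for the others.
\end{proof}

\begin{proposition}\label{prop_indep}
If $\pi\not\le\rho$ for all $\rho\in D$, then $\iota_\pi\notin\I_D$.
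\end{proposition}

\begin{proof}
Define subspaces $N_\pi\subseteq\Hom(U_\pi,W_\pi)$ recursively. Put $N_\varnothing=0$. If $\pi$ is a single mixed interval, $N_\pi$ consists of the matrices of finite rank. If $\pi_1$ is negative, let $g\in N_\pi$ when $g^i_j\in N_{\pi'}$ for almost all $j$ and all $i$. If $\pi_1$ is positive, interchange the roles of $i$ and $j$. Clearly $\iota_\pi\notin N_\pi$.

It suffices to show that $\pi\not\le\rho$ implies $a\iota_\rho b\in N_\pi$ for all $b:U_\pi\to U_\rho$ and $a:W_\rho\to W_\pi$. We use induction on the sum of the lengths. Note that $\pi\ne\varnothing$. If $\rho=\varnothing$, the morphism factors through $k$, and the claim follows from (T2). Otherwise let $p,q$ be the levels of the left and right ends of $\pi_1$, and write $\rho_1=[\tilde x,\tilde y]$.

If $\tilde x<-p$, then $b$ lands in finitely many summands by (T2). So $a\iota_\rho b\in\I_{\rho'}$, and induction applies. The case $\tilde y>q$ is dual. We are left with $\rho_1\subseteq[-p,q]$. Then $\pi_1$ is not mixed, since $\pi\not\le\rho$. By duality let $\pi_1=[-p,-q]$.

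If $\tilde y>-q$, then $W_\rho$ lies in $\T_{q-1}$ or is a product $\Pi_q(\cdots)$. So $a$ lands in finitely many summands, and $a\iota_\rho b\in N_\pi$. If $\tilde y\le-q$, then $\rho_1\subseteq\pi_1$, whence $\pi'\not\le\rho$. By induction all entries of $a\iota_\rho b$ lie in $N_{\pi'}$.
\end{proof}

\section{Operator ideals}\label{sect_ideals}

We have to extract patterns from an arbitrary morphism, and then rebuild the morphism from them. We begin with the extraction. A \emph{line} in $\N^m$ is a subset on which the first $m-1$ indices are fixed and the last one is free.

\begin{lemma}[Block diagonalization]\label{lem_diag}
Let $\pi$ be a pattern of length $m\ge1$, and let $g:U_\pi\to W_\pi$. Suppose that the scalar entry of $g$ at $(s,t)$ vanishes whenever $s$ and $t$ lie on one line. Then $\iota_\pi+g$ contains $\pi$.
\end{lemma}

\begin{proof}
Enumerate $\N^m$. For each $s$ in turn we choose a finitely supported vector $b_s$ of $U_\pi$ and a finitely supported covector $a_s$ of $W_\pi$. If $s$ has $\ell$ predecessors, reserve $2\ell+1$ coordinates on the line of $s$ which have not been reserved before. On these coordinates, the vectors $b$ with $a_tgb=0$ for all predecessors $t$ form a space of dimension $\ge\ell+1$. So do the covectors $a$ with $agb_t=0$ for all predecessors $t$. These two spaces cannot be orthogonal, so we can choose $b_s$ and $a_s$ in them with $a_s\iota_\pi b_s=1$. By hypothesis also $a_sgb_s=0$.

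On each line, the $b_s$ form a matrix with finitely many non-zero terms in every row and column. Such a matrix is an endomorphism of $Q_ck$ for every letter $c$. By functoriality we obtain $b\in\End(U_\pi)$ sending the $s$-th basis vector to $b_s$. In the same way we obtain $a\in\End(W_\pi)$ with coordinates $a_s$. Comparing matrices gives $a\iota_\pi b=\iota_\pi$ and $agb=0$.
\end{proof}

For the next two lemmas let $X\in\T_{p-1}$ and $Y\in\T_{q-1}$. We call a pattern \emph{small} if its source has levels $<p$ and its target has levels $<q$. If $p\ge q$, we write $\sigma=[-p,-q]$. Then the concatenation $\sigma\pi$ is a pattern for every small $\pi$.

\begin{lemma}\label{lem_extract}
Let $p\ge q$, let $f:\Sigma_pX\to\Sigma_qY$, and let $\pi$ be small. Suppose that for every $N$ some entry $f^i_j$ with $i,j\ge N$ contains $\pi$. Then $f$ contains $\sigma\pi$.
\end{lemma}

\begin{proof}
Choose strictly increasing sequences $i_l,j_l$ and factorizations $a_lf^{i_l}_{j_l}b_l=\iota_\pi$. By (T1), the $b_l$ and $a_l$ assemble to morphisms $B,A$ such that all diagonal entries of
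\[
F=AfB:\Sigma_pU_\pi\to\Sigma_qW_\pi
\]
equal $\iota_\pi$. If $\pi\ne\varnothing$, Lemma \ref{lem_diag} applies to $g=F-\iota_{\sigma\pi}$.

If $\pi=\varnothing$, each $f^{i_l}b_l:k\to\Sigma_qY$ lands in finitely many summands, and we choose $j_{l+1}$ beyond these. Then $F=C\iota_\sigma$ with $C\in\End(\Sigma_qk)$ unitriangular, hence invertible.
\end{proof}

\begin{lemma}[Summation]\label{lem_sum}
Let $D$ be a finite set of patterns with sources of levels $\le p$ and targets of levels $\le q$.
\begin{enumerate}
\item Let $p\ge q$, and let all patterns in $D$ be small. If $g:\Sigma_pX\to\Sigma_qY$ has finite rows and entries in $\I_D$, then $g\in\sum_{\rho\in D}\I_{\sigma\rho}$.
\item Let $p\ge q$, and let the target of every pattern in $D$ begin with $-q$. If $g:\Sigma_pX\to\Sigma_qY$ has rows in $\I_D$, then $g\in\I_D$.
\item Let $g^i:X\to\Pi_qY$ be morphisms in $\I_D$ with $g^i_j=0$ for $j<i$. Then they are the rows of a morphism $\Sigma_pX\to\Pi_qY$ which lies in $\I_D+\I_{[-p,q]}$.
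\end{enumerate}
\end{lemma}

\begin{proof}
In each case every row is a finite sum of terms $a_t\iota_\rho b_t$ with $\rho\in D$. Let $i(t)$ be the row to which the term $t$ belongs. In (3) we may replace $a_t$ by $\pr_{\ge i(t)}a_t$. We treat each $\rho$ separately. Adding zero terms, we may assume that its terms form a countably infinite set, with finitely many in each row.

Consider the diagonal morphism $\iota:Q_cU_\rho\to Q_dW_\rho$, with one copy of $\iota_\rho$ for each term. Here $[c,d]$ is $\sigma$ in case (1), $\rho_1$ in cases (2) and (3) if $\rho\ne\varnothing$, and $[-p,q]$ in case (3) if $\rho=\varnothing$. Accordingly, $\iota$ is isomorphic to $\iota_{\sigma\rho}$, $\iota_\rho$ or $\iota_{[-p,q]}$.

Since $Q_cU_\rho\in\T_p$, the $b_t$ define a morphism $B:\Sigma_pX\to Q_cU_\rho$ by (T1). In cases (1) and (2) we have $d=-q$, so the $a_t$ define a morphism $A$ out of the coproduct $Q_dW_\rho$. In case (3), for each $j$ only finitely many $a_t$ have a non-zero $j$-th component. As $Q_dW_\rho\in\T_q$, they define a morphism $A$ into the product $\Pi_qY$. The sum over $\rho$ of the morphisms $A\iota B$ has the required entries.
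\end{proof}

\begin{proposition}\label{prop_decomp}
Let $v,w$ be words and $f:V_v\to V_w$. Let $D(f)$ be the set of patterns contained in $f$ whose source is a subword of $v$ and whose target is a subword of $w$. Then $f\in\I_{D(f)}$.
\end{proposition}

\begin{proof}
We use induction on the sum of the lengths. If $v$ or $w$ is empty, then $f\in\I_\varnothing$, and $f$ contains $\varnothing$ unless it is zero. Otherwise, a pattern contained in a row or column of $f$ is contained in $f$. So all rows and columns lie in $\I_{D(f)}$ by induction. If $v_1>w_1$, we are done by (T4). By duality two cases remain. Put $X=V_{v'}$ and $Y=V_{w'}$.

\emph{(Mixed case: $v_1=-p$, $w_1=q$.)} Choose successively finitely supported vectors $b_l$ and covectors $a_l$ with $a_lfb_m=\delta_{lm}$, for as long as possible. If the process stops, then $f=\sum_l(fb_l)(a_lf)\in\I_\varnothing$, and we conclude as before. If it does not, (T1) assembles these into $B:\Sigma_pk\to V_v$ and $A:V_w\to\Pi_qk$ with $AfB=\iota_{[-p,q]}$. Hence $[-p,q]\in D(f)$.

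Now write $f=g+h$, where $g$ has the rows $\pr_{\ge i}f^i$ and $h$ has the columns $f_j\pr_{\ge j+1}$. By Lemma \ref{lem_sum}(3) and its dual, both morphisms exist and lie in $\I_{D(f)}$.

\emph{(Negative case: $v_1=-p$, $w_1=-q$, $p\ge q$.)} Let $K$ be the set of patterns $\pi$ such that, for every $N$, we have $\pi\in D(f^i_j)$ for some $i,j\ge N$. By Lemma \ref{lem_extract}, $\sigma\pi\in D(f)$ for all $\pi\in K$. There are only finitely many patterns to consider. So by induction there is an $N$ with $f^i_j\in\I_K$ for all $i,j\ge N$. Put $\bar f=\pr_{\ge N}f\pr_{\ge N}$. Then $f-\bar f$ is a finite sum of morphisms factoring through rows or columns of $f$, so it lies in $\I_{D(f)}$.

Let $D_1\subseteq D(f)$ consist of the patterns whose target begins with $-q$. Every other $\rho\in D(f)$ has $W_\rho\in\T_{q-1}$, so morphisms $W_\rho\to V_w$ land in finitely many summands. Hence there are $N_i$ with $\pr_{\ge N_i}\bar f^{\,i}\in\I_{D_1}$. By (T1) these are the rows of a morphism $h$, and $h\in\I_{D_1}$ by Lemma \ref{lem_sum}(2). Finally, $\bar f-h$ has finite rows and entries in $\I_K$. By Lemma \ref{lem_sum}(1) it lies in $\sum_{\pi\in K}\I_{\sigma\pi}\subseteq\I_{D(f)}$.
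\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ideals}]
By (T3), a morphism $f$ of $\T_n$ extends by zero to a finite matrix of morphisms $V_v\to V_w$, each of which factors through $f$. By Proposition \ref{prop_decomp}, $f$ lies in the ideal generated by the patterns which it contains. So every ideal $I$ equals $\I_D$ for $D=\{\pi\mid\iota_\pi\in I\}$, and $D$ is a down-set by Lemma \ref{lem_order}. Conversely, if $D$ is a down-set, then $\iota_\pi\in\I_D$ implies $\pi\in D$ by Proposition \ref{prop_indep}. Both maps preserve inclusions.

For the last assertion, the patterns contained in $f$ form a down-set $D$, and $\I_D$ is the ideal generated by $f$.
\end{proof}

\begin{example}
The poset $P_2$ has $17$ elements: the empty pattern, ten single intervals, and six patterns in which $[-2,-2]$ or $[2,2]$ is followed by $[-1,-1]$, $[-1,1]$ or $[1,1]$. There are $17$ non-empty down-sets which avoid $[-1,1]$. Of those containing it, $16$ contain neither $[-1,-1]$ nor $[1,1]$, $20+20$ contain exactly one of them, and $36$ contain both. With the zero ideal, this gives $110$ ideals.
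\end{example}

\section{Cubical structure}\label{sect_cube}

Fix $n\ge1$. By Theorem \ref{thm_ideals}, the morphisms of $\T_n$ which do not contain $\pi$ form an ideal
\[
\J_\pi=\sum_{\rho\not\ge\pi}\I_\rho .
\]
It is the largest ideal which avoids $\iota_\pi$.

\begin{lemma}\label{lem_square}
Suppose that $\pi$ is not a word. Let $\pi^\circ<\pi$ be obtained by deleting the first interval with more than one point. Then $\I_\pi^2\subseteq\I_{\pi^\circ}$.
\end{lemma}

\begin{proof}
We show by induction that $\iota_\pi u\iota_\pi\in\I_{\pi^\circ}$ for every $u:W_\pi\to U_\pi$. If $\pi_1$ has more than one point, (T4) applies to $u$ and gives
\begin{equation}\label{eq_reduce}
u\iota_\pi\in\I_{\pi'}\qquad\text{or}\qquad\iota_\pi u\in\I_{\pi'} .
\end{equation}
Otherwise let $\pi_1=[-p,-p]$, by duality. Then $\iota_\pi u\iota_\pi$ has finite rows by (T2), and its entries $\iota_{\pi'}u^i_j\iota_{\pi'}$ lie in $\I_{(\pi')^\circ}$. Apply Lemma \ref{lem_sum}(1).
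\end{proof}

We recall the ideals of \cite[\S 3, \S 5]{BGW}. A morphism lies in $I_1^+$ if it is \emph{bounded}, that is, it factors through a lattice of its target. It lies in $I_1^-$ if it is \emph{discrete}, that is, it kills a lattice of its source. For $i\ge2$, it lies in $I_i^\pm$ if all morphisms which it induces between quotients of nested lattices lie in $I_{i-1}^\pm$. It is shown there that these are categorical ideals.

\begin{proposition}\label{prop_beil}
For $p=n+1-i$ we have $I_i^+=\J_{-p}$ and $I_i^-=\J_{p}$. Hence $I_{tr}$ is generated by the patterns without one-point intervals.
\end{proposition}

\begin{proof}
We treat $I_i^+$; the other case is dual. At every level above $p$, both $0$ and $\Sigma_pk$ are lattices in $\Sigma_pk$. In $\T_p$ the identity of $\Sigma_pk$ is not bounded. So it is not in $I_i^+$, and $I_i^+\subseteq\J_{-p}$.

Conversely, let $f\notin I_i^+$. Passing $n-p$ times to quotients of lattices, we find an unbounded morphism $g$ of $\T_p$. It factors through $f$ by split exactness. If $[-p,-p]$ is not an interval of $\rho\in P_p$, then the target of $\rho$ does not begin with $-p$. So $W_\rho$ is a lattice in itself, and $\iota_\rho$ is bounded. By Theorem \ref{thm_ideals}, $g$ must therefore contain a pattern having $[-p,-p]$ as an interval. Hence $f\notin\J_{-p}$.
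\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cube}, parts (1) and (2)]
(1) Let $w$ be a word. Any two ideals not contained in $\J_w$ contain $\id_{V_w}$, and so does their product. Thus $\J_w$ is prime.

Conversely, let $\mathfrak p$ be prime. If $\pi\ne\rho$ were both minimal among the patterns outside $\mathfrak p$, we would have $\I_\pi\I_\rho\subseteq\I_\pi\cap\I_\rho\subseteq\mathfrak p$. So there is only one such pattern $\pi$, and $\mathfrak p=\J_\pi$. By Lemma \ref{lem_square}, $\pi$ is a word.

We have $\J_v\subseteq\J_w$ if and only if $v$ is a subword of $w$. Also $\J_w=\sum_{c\in w}\J_c$, because $\rho\ge w$ means that $[c,c]$ is an interval of $\rho$ for every letter $c$ of $w$. Now use Proposition \ref{prop_beil}.

(2) The ring determines its height one primes $\J_c$. It determines $\I_c$, the smallest ideal not contained in $\J_c$, and $\I_\varnothing$, the smallest non-zero ideal. The product $\I_d\I_c$ is generated by $\Hom(V_c,V_d)$. It lies in $\I_\varnothing$ for $c>d$ by (T4), and it contains $\iota_{[c,d]}\notin\I_\varnothing$ for $c\le d$. So the ring determines the linear order of the $2n$ letters, and with it the label of each $\J_c$.
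\end{proof}

\section{General Tate objects}\label{sect_objects}

By a \emph{complex} we mean a set of words of level $\le n$ which contains $\varnothing$ and is closed under subwords. For a complex $\Delta$, let $V_\Delta$ be the sum of the $V_w$ with $w$ maximal in $\Delta$. We write $\add(Z)$ for the category of summands of finite powers of $Z$. Proposition \ref{prop_indep} shows that $\Delta(V_\Delta)=\Delta$.

\begin{lemma}\label{lem_add}
Let $0\ne X\in\T_n$ and $\Delta=\Delta(X)$. Then $X\in\add(V_\Delta)$, and $V_\Delta$ is a summand of $X$.
\end{lemma}

\begin{proof}
The ideal generated by $\id_X$ is $\I_D$ for a down-set $D$, and it equals its square. If a maximal $\pi\in D$ were not a word, Lemma \ref{lem_square} would give $\I_D^2\subseteq\I_{D\setminus\{\pi\}}$, which is impossible. So $\I_D$ is generated by the words in $D$. By the last assertion of Theorem \ref{thm_ideals}, these are the elements of $\Delta$. Hence $\id_X$ factors through a power of $V_\Delta$.

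Next, let $w\in\Delta$ be maximal. Suppose that $X\cong Y\oplus X'$, where $Y$ is a sum of $V_v$ for other maximal $v$. Then $\id_Y\in\J_w$ and $\id_X\notin\J_w$. So $\id_{X'}\notin\J_w$, that is, $V_w$ is a summand of $X'$. In this way we split off all of $V_\Delta$.
\end{proof}

A \emph{localizing invariant} is a functor to spectra which is invariant under idempotent completion and takes Verdier quotient sequences to fibre sequences. We do not require it to commute with filtered colimits. Non-connective $K$-theory and Hochschild homology are examples \cite{BGT}. Such a functor is additive on semi-orthogonal decompositions.

\begin{proof}[Proof of Theorem \ref{thm_objects}]
(2) Let $\Pc_\Delta$ be the stable $\infty$-category of bounded complexes in $\add(V_\Delta)$, and put $F(\Delta)=\mathbb E(\Pc_\Delta)$. By Lemma \ref{lem_add}, $\mathbb E(\End X)=F(\Delta(X))$.

Suppose that all maximal words of $\Delta$ begin with the same letter. Then $\add(V_\Delta)$ has countable coproducts or countable products, so $F(\Delta)=0$ by the Eilenberg swindle. This applies to the simplex $\overline w$ of subwords of any $w\ne\varnothing$. Consider the natural map
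\[
G(\Delta):=\colim_{w\in\Delta}F(\overline w)\longrightarrow F(\Delta).
\]
The diagram has the value $\mathbb E(k)$ at the initial object $\varnothing$, and vanishes elsewhere. So $G(\Delta)$ is the cofibre of $|\Delta|_+\otimes\mathbb E(k)\to\mathbb E(k)$, which is $S\Delta\otimes\mathbb E(k)$. We prove that $G\to F$ is an equivalence by induction on $n$, the case $n=0$ being trivial.

Let $\Delta_0\subseteq\Delta$ consist of the words not involving $\pm n$. Let $\Delta_\pm\subseteq\Delta_0$ be the link of the vertex $\pm n$, and let $C_\pm$ be the cone over $\Delta_\pm$ with this apex. If one of these vertices is missing from $\Delta$, we omit the corresponding terms below. The map $G\to F$ is an equivalence on $\Delta_0$ and $\Delta_\pm$ by induction. It is one on $C_\pm$ because both sides vanish. So it suffices to show that, for $H=G$ and $H=F$,
\[
H(C_-)/H(\Delta_-)\ \oplus\ H(C_+)/H(\Delta_+)\longrightarrow H(\Delta)/H(\Delta_0)
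\]
is an equivalence. For $G$ this is excision.

For $F$, put $Y_0=V_{\Delta_-}$ and $Y=\Sigma_nY_0$. By (T2), the ind-object $\colim_NY/Y_0^{\oplus N}$ is right orthogonal to $\Pc_{\Delta_0}$. The fibre of the map from $Y$ to it is an ind-object of $\Pc_{\Delta_0}$. Hence, for $Z\in\add(V_\Delta)$, the mapping spectrum from $Z$ to $Y$ in $\Pc_\Delta/\Pc_{\Delta_0}$ is
\[
\colim_N\Hom(Z,Y/Y_0^{\oplus N}).
\]
The same formula holds in $\Pc_{C_-}/\Pc_{\Delta_-}$, which is generated by $Y$. So this category embeds fully faithfully in $\Pc_\Delta/\Pc_{\Delta_0}$. Dually, so does $\Pc_{C_+}/\Pc_{\Delta_+}$. The two subcategories generate the quotient up to summands. By (T2) the displayed colimit vanishes for $Z=\Pi_nV_{\Delta_+}$, so they are semi-orthogonal. Additivity gives the claim.

(1) If $\Delta=\Delta(X)$ has no vertex, then $X\in\mathsf{Vect}_f$ by Lemma \ref{lem_add}. Otherwise $V_\Delta\cong V_\Delta\oplus V_\Delta$. As $V_\Delta$ is a summand of $X$, this gives $X\cong X\oplus V_\Delta$. The space $S\Delta$ is connected and $k$ has no negative $K$-groups. So $K_0(\End V_\Delta)=0$ by (2). As $X\in\add(V_\Delta)$, it follows that $X\oplus V_\Delta^{\oplus m}\cong V_\Delta^{\oplus m}$ for some $m\ge1$. Therefore $X\cong V_\Delta$.
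\end{proof}

For example, there are exactly $3$ infinite-dimensional countable $1$-Tate vector spaces, and exactly $46$ for $n=2$.

\begin{proof}[Proof of Theorem \ref{thm_cube}, part (3)]
An automorphism of $E_n$ induces a $k$-linear auto-equivalence $\Phi$ of $\T_n$. It is inner if $\Phi\cong\id$. We show by induction that every $k$-linear auto-equivalence has this property. For $n=0$ this is clear.

The argument for part (2) shows that $\Phi$ fixes $\J_n$ and $\J_{-n}$. By Lemma \ref{lem_add}, $\T_{n-1}$ consists of the objects whose identity lies in both ideals. So $\Phi$ restricts to an auto-equivalence of $\T_{n-1}$, and there we have an isomorphism $\eta:\Phi\cong\id$.

An equivalence preserves coproducts and products. By (T1), $\eta$ therefore extends to an isomorphism $\eta:\Phi V_n\to V_n$ on $V_n=\Sigma_nV_{n-1}\oplus\Pi_nV_{n-1}$, compatible with the inclusions and projections of all copies of $V_{n-1}$. For $f\in E_n$, the morphisms $\eta\Phi(f)\eta^{-1}$ and $f$ then have the same entries, so they are equal. By (T3) this gives $\Phi\cong\id$.
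\end{proof}

\section{Trace-class operators}\label{sect_trace}

\begin{proof}[Proof of Theorem \ref{thm_trace}]
We begin with (2). We may pass to the underlying elementary objects. Let $f_r:X_{r-1}\to X_r$ be trace-class for $r=1,\ldots,2n$. We use the following facts from \cite[\S 1, \S 3]{BGW}. A morphism maps every lattice into a lattice. Every lattice of its target receives some lattice of its source. Any two lattices have a common sub-lattice.

As $f_1$ is bounded, it factors through a lattice $L_1$. Choose lattices $L_r\subseteq X_r$ for $2\le r\le2n-1$ such that $f_r$ maps $L_{r-1}$ to $L_r$. As $f_{2n}$ is discrete, it kills a lattice $L'_{2n-1}\subseteq L_{2n-1}$. Going backwards, choose lattices $L'_{r-1}\subseteq L_{r-1}$ which $f_r$ maps to $L'_r$. The composition of the $f_r$ then factors as
\[
X_0\to L_1/L_1'\to\cdots\to L_{2n-1}/L'_{2n-1}\to X_{2n}.
\]
The $2n-2$ inner arrows are trace-class morphisms of $(n-1)$-Tate objects, by definition. Induction proves the first claim.

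For sharpness, consider the identity matrices
\[
\Sigma_nk\to\cdots\to\Sigma_1k\to\Pi_1k\to\cdots\to\Pi_nk .
\]
These $2n-1$ morphisms are trace-class by Proposition \ref{prop_beil}, and their composition has infinite rank.

(1) By (2), $I_{tr}$ is a finite-potent space of operators on $\Hom(k,V_n)$. So Tate's trace \cite[\S 1]{Tate} is a trace on it; see also \cite[\S 8]{BGW}. It does not vanish on $\I_\varnothing$, which lies in every non-zero ideal.

Now let $\tau$ be a trace on a non-zero ideal $I$. By (T3) it extends to the endomorphisms in $I$ of all objects, with $\tau(fg)=\tau(gf)$ whenever $f\in I$. We claim that $\tau(\id_k)=0$ implies $\tau=0$. We show that $\tau$ vanishes on $\I_\pi\subseteq I$ by induction on the length of $\pi$. We have
\[
\tau(a\iota_\pi b)=\tau(u\iota_\pi)=\tau(\iota_\pi u),\qquad u=ba .
\]
For $\pi=\varnothing$ this is a multiple of $\tau(\id_k)$. If $\pi_1$ has more than one point, it vanishes by \eqref{eq_reduce} and induction. If $\pi_1=[c,c]$, put $g=u\iota_\pi$. Then $Q_cg=(Q_cu)(Q_c\iota_\pi)$ lies in $\I_\pi$, and it is isomorphic to $g\oplus Q_cg$. So $\tau(g)=0$. This proves the claim, and with it uniqueness up to a scalar.

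Finally, if $I\not\subseteq I_{tr}$, then $\id_{V_c}\in I$ for some letter $c$, by Proposition \ref{prop_beil}. From $V_c\cong k\oplus V_c$ we get $\tau(\id_k)=0$, so $\tau=0$.
\end{proof}

\section{Applications to ad\`eles of schemes}\label{sect_adeles}

Let $X/k$ be reduced, of finite type and of pure dimension $n\ge1$. Let $\triangle=(\eta_0>\cdots>\eta_n)$ be a flag in which $\eta_i$ has codimension $i$. By \cite[Theorem 5]{BGW}, Beilinson's algebra $E_\triangle^{\mathrm{Beil}}$ is the endomorphism ring of the ad\`eles $A(\triangle,\mathcal O_X)$ as an $n$-Tate object.

\begin{proposition}
We have $A(\triangle,\mathcal O_X)\cong V_n$. Thus Theorems \ref{thm_ideals}, \ref{thm_cube} and \ref{thm_trace} hold for $E_\triangle^{\mathrm{Beil}}$.
\end{proposition}

\begin{proof}
We show that $A(\triangle,M)\cong V_n$ for every non-zero $\mathcal O_{\eta_0}$-module $M$ of finite length. Choose a finitely generated $\mathcal O_{\eta_1}$-submodule $L$ which spans $M$, and an element $s\in\mathfrak m_{\eta_1}$ which is a unit at $\eta_0$. The modules $s^mL$, $m\in\mathbf Z$, are cofinal in both directions among all such submodules. So by \cite[\S 10]{BGW},
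\[
A(\triangle,M)=\colim_a\lim_b A(\triangle',s^{-a}L/s^bL),\qquad\triangle'=(\eta_1>\cdots>\eta_n).
\]
The quotients $s^mL/s^{m+1}L$ are non-zero of finite length. By induction their ad\`eles are isomorphic to $V_{n-1}$, or non-zero of finite dimension if $n=1$. Splitting the filtration gives $\Sigma_nV_{n-1}\oplus\Pi_nV_{n-1}$.
\end{proof}

For perfect $k$ this also follows from the structure theory in \cite[\S 4]{BGWadeles}.

\begin{openproblem}
The full ad\`eles of a variety over an uncountable field are not countable Tate objects, and the ad\`eles of an arithmetic scheme are not sliced. What are the operator ideals in these two cases?
\end{openproblem}

\section{Transfinite iteration}\label{sect_koethe}

In this section $k$ is $\mathbf R$ or $\mathbf C$. Sums and products are locally convex, and morphisms are continuous linear maps. Put $\Sigma^0=\Pi^0=k$. For countable ordinals $\alpha\ge1$ put
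\[
\Sigma^\alpha=\bigoplus_{\gamma<\alpha}\bigoplus_{\N}\Pi^\gamma,\qquad\Pi^\alpha=\prod_{\gamma<\alpha}\prod_{\N}\Sigma^\gamma .
\]
We enumerate the components of each of these by $\N$. Removing finitely many components does not change the isomorphism class. We have $\bigoplus_\N\Sigma^\alpha\cong\Sigma^\alpha$ and $\prod_\N\Pi^\alpha\cong\Pi^\alpha$. For $\gamma<\alpha$, both $\Sigma^\gamma$ and $\Pi^\gamma$ are summands of both $\Sigma^\alpha$ and $\Pi^\alpha$. By induction, every space of countable degree is a summand of some $\Sigma^\alpha$.

The substitute for (T2) is the following well-known fact, a topological form of Chase's lemma \cite{Chase}.
\begin{itemize}
\item[(C)] For $f:\prod_\N X_i\to\bigoplus_\N Y_j$ there is an $N$ with $\pr_{\ge N}f\pr_{\ge N}=0$.
\end{itemize}
Otherwise there are $z_N$ supported in indices $\ge N$ with $\pr_{\ge N}f(z_N)\ne0$. Then $z_N\to0$, so the $f(z_N)$ form a bounded set. But a bounded set lies in finitely many summands.

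The next statement resembles Wadge's lemma in descriptive set theory.

\begin{proposition}\label{prop_wadge}
Let $\alpha\ge1$, and let $f:X\to Y$ be a morphism between summands of spaces of countable degree. Then $\id_{\Sigma^\alpha}$ factors through $f$, or $f$ factors through $\Pi^\alpha$. The same holds with $\Sigma^\alpha$ and $\Pi^\alpha$ interchanged.
\end{proposition}

\begin{proof}
We prove both statements by induction on $\alpha$. The two arguments are dual, so we give the first. We may assume that $X$ and $Y$ are among the spaces $\Sigma^\beta,\Pi^\beta$, and we use an inner induction on their two indices. Suppose that $\id_{\Sigma^\alpha}$ does not factor through $f$. Let $\mathfrak a$ be the ideal of morphisms factoring through $\Pi^\alpha$.

If $X$ or $Y$ is $k$, then $f\in\mathfrak a$. Otherwise all rows and columns of $f$ lie in $\mathfrak a$, by the inner induction. If $Y$ is a product, then $f$ factors through $\prod_\N\Pi^\alpha\cong\Pi^\alpha$. If $X$ is a product and $Y$ a sum, then $f\in\mathfrak a$ by (C). So let $X$ and $Y$ be sums, and put $f_{(N)}=\pr_{\ge N}f\pr_{\ge N}$. Then $f-f_{(N)}\in\mathfrak a$.

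Suppose that $\id_{\Pi^\gamma}$ fails to factor through $f_{(N)}$ for some $N$ and some $\gamma<\alpha$. If $\gamma=0$, then $f_{(N)}=0$. If $\gamma\ge1$, then $f_{(N)}$ factors through $\Sigma^\gamma$ by the outer induction. In both cases $f\in\mathfrak a$.

It remains to exclude the alternative. Write $\Sigma^\alpha=\bigoplus_m\Pi^{\gamma_m}$. We choose recursively $N_0<N_1<\cdots$ and factorizations
\[
a_mfb_m=\id_{\Pi^{\gamma_m}},\qquad a_m=a_m\pr_{\ge N_m},\qquad\pr_{\ge N_{m+1}}fb_m=0 .
\]
The first two conditions can be met by assumption. The third is automatic for large $N_{m+1}$ if $\gamma_m=0$. Otherwise it follows from (C), after restricting to a tail of $\Pi^{\gamma_m}$, which is again isomorphic to $\Pi^{\gamma_m}$. The $b_m$ define $B:\Sigma^\alpha\to X$. Define $A:Y\to\Sigma^\alpha$ by using $a_m$ on the components with index in $[N_m,N_{m+1})$. Then $AfB$ is unitriangular, hence invertible. This is a contradiction.
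\end{proof}

Put $\A_\gamma=\add(\Sigma^\gamma\oplus\Pi^\gamma)$.

\begin{lemma}\label{lem_K}
We have $K_i(\A_\gamma)=0$ for all $i\le0$ and $\gamma\ge1$.
\end{lemma}

\begin{proof}
Let $\B$ be a full additive subcategory of $\A=\add(Z)$, and let $R$ be the quotient of $\End(Z)$ by the morphisms factoring through $\B$. There are exact sequences
\begin{equation}\label{eq_K}
K_i(\B)\to K_i(\A)\to K_i(R)\to K_{i-1}(\B)\qquad(i\le0).
\end{equation}
Indeed, the Verdier quotient of the categories of bounded complexes is generated by $Z$. By the explicit dg quotient of \cite[\S 3]{DrinfeldDG}, the endomorphism dg algebra of $Z$ there is connective, with $H_0=R$. The $K$-groups of a connective algebra in degrees $\le0$ are those of its $H_0$ \cite[Theorem 9.53]{BGT}; see also \cite{Sosnilo}. So \eqref{eq_K} is part of the localization sequence.

We use induction on $\gamma$, with $\B=\bigcup_{\delta<\gamma}\A_\delta$. Since $K$-theory commutes with filtered colimits and $k$ has no negative $K$-groups, we have $K_i(\B)=0$ for $i<0$. The categories $\add(\Sigma^\gamma)$ and $\add(\Pi^\gamma)$ contain $\B$, and their $K$-theory vanishes by the Eilenberg swindle. By \eqref{eq_K}, the corresponding quotient rings $R_-$ and $R_+$ have $K_i=0$ for $i\le0$.

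By (C), every morphism $\Pi^\gamma\to\Sigma^\gamma$ factors through $\B$. So the quotient ring $R$ for $Z=\Sigma^\gamma\oplus\Pi^\gamma$ is triangular with diagonal $R_-\times R_+$, and $K_i(R)=0$ for $i\le0$. Thus $K_i(\B)\to K_i(\A_\gamma)$ is surjective. It factors through $K_i(\add\Sigma^\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_koethe}]
Let $X$ be an infinite-dimensional complemented subspace. Let $\alpha\ge1$ be least such that $X$ is a summand of $\Sigma^\alpha$ or of $\Pi^\alpha$.

Suppose first that $X$ is a summand of only one of them, say of $\Sigma^\alpha$. By Proposition \ref{prop_wadge} applied to $\id_X$, the space $\Sigma^\alpha$ is a summand of $X$, so $X\cong X\oplus\Sigma^\alpha$. From $\Sigma^\alpha\cong\bigoplus_\N\Sigma^\alpha$ we also get $\Sigma^\alpha\cong X\oplus\Sigma^\alpha$. Hence $X\cong\Sigma^\alpha$.

Now suppose that $X$ is a summand of both. Then $\id_X$ factors through a morphism $\Pi^\alpha\to\Sigma^\alpha$. By (C), $X\in\A_\gamma$ for some $\gamma<\alpha$, and $\gamma\ge1$ as $X$ is infinite-dimensional. By minimality, $X$ is a summand of neither $\Sigma^\gamma$ nor $\Pi^\gamma$. Proposition \ref{prop_wadge} gives $X\cong\Sigma^\gamma\oplus X'$. Here $X'$ is not a summand of $\Sigma^\gamma$, so it has $\Pi^\gamma$ as a summand. Thus $Z=\Sigma^\gamma\oplus\Pi^\gamma$ is a summand of $X$. As $Z\cong Z\oplus Z$, we get $X\cong X\oplus Z$. By Lemma \ref{lem_K} we have $K_0(\add Z)=0$, so $X\oplus Z\cong Z$. Hence $X\cong\Sigma^\gamma\oplus\Pi^\gamma$.
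\end{proof}

\begin{thebibliography}{BGW16c}

\bibitem[Be80]{BeilRes} A. A. Beilinson, \emph{Residues and ad\`eles}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), 44--45.

\bibitem[Be87]{BeilGlue} A. A. Beilinson, \emph{How to glue perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[BGT13]{BGT} A. Blumberg, D. Gepner, G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[BGW16a]{BGW} O. Braunling, M. Groechenig, J. Wolfson, \emph{Operator ideals in Tate objects}, Math. Res. Lett. \textbf{23} (2016); arXiv:1508.07880. References are to the arXiv version.

\bibitem[BGW16b]{BGWtate} O. Braunling, M. Groechenig, J. Wolfson, \emph{Tate objects in exact categories}, with an appendix by J. \v S\v tov\'\i\v cek and J. Trlifaj, Mosc. Math. J. \textbf{16} (2016); arXiv:1402.4969.

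\bibitem[BGW16c]{BGWadeles} O. Braunling, M. Groechenig, J. Wolfson, \emph{Geometric and analytic structures on the higher ad\`eles}, Res. Math. Sci. \textbf{3} (2016); arXiv:1510.05597.

\bibitem[Ca41]{Calkin} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. \textbf{42} (1941), 839--873.

\bibitem[Ch62]{Chase} S. U. Chase, \emph{On direct sums and products of modules}, Pacific J. Math. \textbf{12} (1962), 847--854.

\bibitem[Dr04]{DrinfeldDG} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem[Dr06]{Drinfeld} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[He17]{Hennion} B. Hennion, \emph{Tate objects in stable $(\infty,1)$-categories}, Homology Homotopy Appl. \textbf{19} (2017).

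\bibitem[Ka00]{Kato} K. Kato, \emph{Existence theorem for higher local fields}, in: Invitation to higher local fields, Geom. Topol. Monogr. 3, 2000.

\bibitem[K\"o35]{Koethe} G. K\"othe, \emph{Die konvergenzfreien linearen R\"aume abz\"ahlbarer Stufe}, Math. Ann. \textbf{111} (1935).

\bibitem[Pe60]{Pel} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem[Sa15]{Saito} S. Saito, \emph{On Previdi's delooping conjecture for $K$-theory}, Algebra Number Theory \textbf{9} (2015), 1--11.

\bibitem[So19]{Sosnilo} V. Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. \textbf{24} (2019); arXiv:1705.07995.

\bibitem[Ta68]{Tate} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem[Ye15]{Yek} A. Yekutieli, \emph{Local Beilinson--Tate operators}, Algebra Number Theory \textbf{9} (2015); arXiv:1406.6502.

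\end{thebibliography}
\end{document}
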